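\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\He}{\mathop{\rm He}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\cT}{{\cal T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Thermal Quark Loops and the Hadron Gas in Strongly Coupled Lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In chiral quark models, averaging one quark loop over a constant Polyakov loop reduces the thermal corrections from ${\cal O}(N_c e^{-M/T})$ to ${\cal O}(e^{-N_cM/T})$. We prove the complete form of this suppression in $SU(N_c)$ lattice QCD with staggered quarks at $g^2N_c>192$, with all quark loops included and the whole gauge field dynamical. Any positive quark mass is allowed if $N_c$ is large enough, and $N_c=3$ is covered for heavy quarks. Uniformly in the volume, the thermal shifts of the pressure and the condensate are ${\cal O}(N_c^0)$, and their baryonic part is ${\cal O}(e^{-N_cM/T})$. Up to an error ${\cal O}(1/N_c)$ they are exactly those of an ideal gas of glueballs and mesons. At infinite coupling this gas gives the $T^2$ law of chiral perturbation theory.
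\end{abstract}

\section{Quark Loops and the Center Symmetry}

At temperature $T=1/\beta$ a closed quark path may wind around Euclidean time, and the condensate splits accordingly,\footnote{Starred quantities are taken at temperature $T$ and unstarred ones at $T=0$. From now on we write $N$ for $N_c$.}
\begin{equation}
\langle\bar qq\rangle^*=\sum_n(-1)^n\langle\bar q(n\beta)q(0)\rangle\,.
\label{eq:wind}
\end{equation}
For free quarks of mass $M$ the terms $n=\pm1$ are of order $Ne^{-M/T}$. Chiral perturbation theory (ChPT), on the other hand, gives a thermal shift of order $N^0$~\cite{GL}. Meg\'{\i}as, Ruiz Arriola and Salcedo~\cite{MRS} traced the discrepancy to the center $Z(N)$, under which the $n$-th term carries charge $n$. They coupled one quark loop to a constant Polyakov loop and assumed a center symmetric average. Only multiples of $N$ then survive, and the thermal correction drops to ${\cal O}(e^{-NM/T})$. Later they added a second quark loop, using a model for the Polyakov loop correlator, and found mesonic terms of order $N^0e^{-2M/T}$~\cite{MRS2}. They also matched the lowest terms to a hadron resonance gas~\cite{MRS3}.

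In QCD dynamical quarks break the center symmetry, the gauge field fluctuates, and the number of quark loops grows with the volume. The suppression is still expected at large $N$. One argument is volume reduction, which assumes an unbroken center~\cite{EK}. Another starts from a gas of weakly interacting hadrons~\cite{Cohen}. The closest calculation from the action is that of Langelage and Philipsen~\cite{LP}. They recovered the hadron gas in the first orders of the strong coupling and hopping expansions, and observed that the powers of $N$ cancel in the gluonic pressure to the order they computed. Rigorous strong coupling results exist at fixed $N$~\cite{OS} and for Wilson loops of the pure gauge theory at large $N$~\cite{largeN,SZZ}. To our knowledge, neither the $N$ counting of the thermal corrections nor the ideal gas formula has been proved. We prove both at strong coupling, without truncating any series and with no assumption on the Polyakov loop or the spectrum.

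\section{Lattice QCD at finite temperature}

Take a periodic lattice of unit spacing with $V=L^3\beta$ sites, where $L$ and $\beta$ are even, and $N_f\ge1$ staggered fields of mass $m>0$. The partition function is
\begin{equation}
Z=\int dU\,\exp\Big(\frac{Nb}2\sum_p\tr U_p\Big)\prod_{f=1}^{N_f}\det\big(D(\mu_f)+m\big)\,,
\qquad b=\frac2{g^2N}\ge0\,.
\end{equation}
Here $dU$ is the normalized $SU(N)$ Haar measure on the links, $p$ runs over oriented plaquettes, and
\begin{equation}
D(\mu)=\frac12\sum_{\alpha=1}^4(W_\alpha-W_\alpha^{-1})\,,\qquad
(W_\alpha q)(x)=\eta_\alpha(x)\,e^{\mu\delta_{\alpha4}}\,U_\alpha(x)\,q(x+\hat\alpha)\,.
\end{equation}
The quarks are antiperiodic in time and $\eta_\alpha=(-1)^{x_1+\dots+x_{\alpha-1}}$. The pressure is $P^*=V^{-1}\log Z$, its limit as $\beta\to\infty$ is $P$, and $\langle\bar qq\rangle^*=-\partial_mP^*/N_f$. The nonlocal condensate in Eq.~(\ref{eq:wind}) is defined as the coefficient of $(-e^{\beta\mu_0})^n$ in $-V^{-1}\langle\Tr(D(\mu_0)+m)^{-1}\rangle$, with the sea quarks at $\mu_f=0$.

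Our only hypothesis is that $M>0$, $r>0$ and an integer $N_0\ge2$ satisfy
\begin{equation}
\begin{gathered}
\delta\equiv m-3\sinh r-\sinh(M+r)>0\,,\\
12\,b\sinh4r+\frac{2N_f}{N_0}\,\frac{e^r\cosh M}{\delta}<\frac12\tanh r\,.
\end{gathered}
\label{eq:hyp}
\end{equation}
For any $b<1/96$, any $m>0$ and any $M$ below the free quark pole mass $\sinh^{-1}m$, this holds with $r$ small and $N_0$ large. It also holds for a prescribed $N_0$, such as $N_0=3$, if the quarks are heavy. For example, $b\le1/200$ and $m\ge(2+55N_f/N_0)\cosh M$ suffice, with $r=1/5$.

We shall prove the following three statements for all $N\ge N_0$ and all complex $\mu_f$ with $|\re\mu_f|\le M$. The constants $C$ and $\gamma>0$ depend only on the parameters in Eq.~(\ref{eq:hyp}), and {\it not} on $N$, $L$, $T$ or $\mu_f$.

\medskip\noindent
(i) {\it Thermal corrections are of order $N^0$.} One has $Z\ne0$ and
\begin{equation}
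|P^*-P|+|\langle\bar qq\rangle^*-\langle\bar qq\rangle|\le Ce^{-\gamma/T}\,.
\label{eq:A}
\end{equation}

\noindent
(ii) {\it The selection rule has a quantitative form with sea quarks.} For a common chemical potential $\mu$,
\begin{equation}
P^*=\sum_{B\in\mathbb Z}P_B\,e^{BN\mu/T}\,,\qquad
|P_B|\le Ce^{-|B|NM/T}\quad(B\ne0)\,,
\label{eq:B1}
\end{equation}
and the same holds for $\langle\bar qq\rangle^*$. If $d_n$ is the distance from $n$ to the nearest multiple of $N$, then
\begin{equation}
|\langle\bar q(n\beta)q(0)\rangle|\le Ce^{-(|n|+d_n)M/T}\qquad(n\ne0)\,.
\label{eq:B2}
\end{equation}

\noindent
(iii) {\it The term of order $N^0$ is an ideal hadron gas.} For each $L$ there are real glueball energies $G_a\ge\gamma$ and meson energies $E_a\ge2M$ such that, for all even $\beta\ge4$,
\begin{equation}
P^*-P=-\frac T{L^3}\Big[\sum_a\log\big(1-e^{-G_a/T}\big)
+\sum_{f,f',a}\log\big(1-e^{-(E_a-\mu_f+\mu_{f'})/T}\big)\Big]+{\cal R}\,,
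\label{eq:C}
\end{equation}
with $|{\cal R}|+|\partial_m{\cal R}|\le Ce^{-\gamma/T}/N$. These energies do not depend on $N$, $N_f$, $T$ or $\mu_f$, and the $G_a$ do not depend on $m$. Their finite sums are the large $N$ limits of the excitation energies of the lattice theory.

\medskip
We first bound the pressure for complex couplings. This allows us to sum the $1/N$ expansions of its Taylor coefficients. The coefficients are sums over surfaces, and the thermal surfaces are then cut into one-particle propagators.

\section{Complex gauge fields}
\label{sec:tube}

Let $\cT_r$ be the set of configurations whose links are matrices $g\in SL(N,\mathbb C)$ with operator norms $\|g^{\pm1}\|\le e^r$. Such a link is $g=ue^Yv$, with $u,v\in SU(N)$ and $Y={\rm diag}(y_i)$ real and traceless, $|y_i|\le r$. Given an action $S$ holomorphic near $\cT_r$, define on each link a traceless matrix $J$ by
\begin{equation}
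\frac d{ds}S\big(ue^{Y/2}e^{sX}e^{Y/2}v\big)\Big|_{s=0}=\tr(XJ)\,,\qquad\tr X=0\,,
\end{equation}
the other links being fixed. Write $\He A=(A+A^\dagger)/2$. Suppose that on every link, and throughout $\cT_r$,
\begin{equation}
\|\He J\|\le\frac N2\tanh r\,.
\label{eq:drift}
\end{equation}
We claim that every $h$ holomorphic near $\cT_r$ then obeys
\begin{equation}
\Big|\int dU\,h\,e^S\Big|\le\Big|\int dU\,e^S\Big|\;\max_{\cT_r}|h|\,.
\label{eq:key}
\end{equation}
In particular $\int dU\,e^S\ne0$, as one sees by taking $h=e^{-S}$.

The proof uses the generator of the complex Langevin equation~\cite{CL}, with the curvature of the group as a restoring force. For real actions that role of the curvature was exploited in Ref.~\cite{SZZ}. Let $X_a$ be a basis of $su(N)$ with $\tr X_aX_b=-\delta_{ab}$, let $\partial_a$ differentiate along $g\to e^{sX_a}g$, and put
\begin{equation}
\cL_S=\Delta+\nabla S\cdot\nabla=\sum_{\rm links}\sum_a\big(\partial_a^2+(\partial_aS)\,\partial_a\big)\,.
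\end{equation}
We show first that, for holomorphic $f$,
\begin{equation}
\re\cL_Sf\le0\quad\mbox{at any point where $\re f$ is maximal on $\cT_r$}\,.
\label{eq:max}
\end{equation}

At such a point fix a link and set $\phi(X)=f(ue^{Y/2}e^Xe^{Y/2}v)$. The sums over $a$ are unchanged if the $X_a$ are conjugated by an element of $SL(N,\mathbb C)$. The link therefore contributes $\sum_a\phi''(X_a,X_a)-\phi'(J)$, with derivatives taken at $X=0$.

Multiplication by $SU(N)$ on either side preserves $\cT_r$. Hence $\re\phi'$ vanishes on $A_\pm=e^{\pm Y/2}Ae^{\mp Y/2}$ for all $A\in su(N)$. The sums $A_++A_-$ span $su(N)$. The differences span the Hermitian matrices whose entries vanish whenever $y_i=y_j$. Thus $\re\phi'(J)=\re\phi'(H)$, where $H$ is the block diagonal part of $\He J$ with respect to the eigenspaces of $Y$. It satisfies $\|H\|\le\frac N2\tanh r$.

Given $X\in su(N)$, choose $A$ with $A_++A_-=X$. Then $A_\pm=(X\pm\tilde X)/2$, where $\tilde X_{ij}=X_{ij}\tanh\frac12(y_i-y_j)$. The curve $ue^{sA}e^Ye^{sA}v$ stays in $\cT_r$, and along it the argument of $\phi$ is $sX+\frac14s^2[X,\tilde X]+{\cal O}(s^3)$. The second derivative of $\re f$ along this curve is nonpositive. Summing over $X=X_a$ with $\sum_a(X_a)_{ij}(X_a)_{kl}=-\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}/N$ gives
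\begin{equation}
\re\sum_a\phi''(X_a,X_a)\le-\re\phi'(K)\,,\qquad
K={\rm diag}\Big(\sum_j\tanh\frac{y_i-y_j}2\Big)\,.
\end{equation}
So the real part of the link's contribution is at most $-\re\phi'(K+H)$.

If $y_i=r$, concavity of $\tanh$ on $[0,r]$ and $\sum_jy_j=0$ give
\[
K_{ii}\ge\sum_j\frac{r-y_j}{2r}\tanh r=\frac N2\tanh r\,.
\]
Likewise $K_{ii}\le-\frac N2\tanh r$ if $y_i=-r$. The traceless Hermitian matrix $K+H$ commutes with $Y$. It is nonnegative on the eigenspace $y=r$ and nonpositive on the eigenspace $y=-r$. Therefore $ue^{Y-s(K+H)}v$ stays in $\cT_r$ for small $s\ge0$, and $-\re\phi'(K+H)\le0$. This proves Eq.~(\ref{eq:max}).

To deduce Eq.~(\ref{eq:key}), consider the Hilbert space of holomorphic functions on the interior of a slightly larger $\cT_{r'}$ that are square integrable for the Haar measure of $SL(N,\mathbb C)$. Left translations by $SU(N)$ act unitarily on it. Each irreducible representation has finite multiplicity, because restriction to unitary links is injective. Hence the Casimir operator $\Delta$ has compact resolvent and its kernel consists of the constants. Moreover $\|\partial_af\|^2\le\langle f,-\Delta f\rangle$.

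Since $\partial_aS$ is bounded, $(\nabla S\cdot\nabla)\Delta^{-1}$ is a compact operator on functions modulo constants. By the Fredholm alternative, for all $s\in[0,1]$ outside a finite set there are a holomorphic $f$ and a constant $c$ with $\cL_{sS}f=h-c$. Integration by parts gives $\int dU\,he^{sS}=c\int dU\,e^{sS}$. Multiplying $h$ and $f$ by a phase, we may take $c\ge0$. The action $sS$ also obeys Eq.~(\ref{eq:drift}), so Eq.~(\ref{eq:max}) applied to $-f$ gives $c\le\max|h|$. Letting $s\to1$ proves Eq.~(\ref{eq:key}).

We apply this to the family of actions
\begin{equation}
S=\frac{tNb}2\sum_p\tr U_p+\sum_{f=0}^{N_f}\nu_f\Tr\log\Big(1+\frac t{m_f}D(\mu_f)\Big)\,,
\label{eq:family}
\end{equation}
in which a reversed link stands for the inverse matrix. The flavor $f=0$ is auxiliary. The parameters range over
\begin{equation}
|\nu_0|\le\epsilon\,,\quad|\nu_{f\ge1}|\le1\,,\quad|m_f-m|\le\epsilon\,,\quad|\re\mu_f|\le M\,,\quad t\in\cD\,,
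\label{eq:range}
\end{equation}
where $\cD$ is the open complex $\epsilon$-neighborhood of $[0,1]$. QCD is the point $t=1$, $\nu_0=0$, $\nu_{f\ge1}=1$, $m_f=m$, apart from a term $NN_f\log m$ in the pressure which cancels in $P^*-P$.

If a matrix satisfies $\|Q^{\pm1}\|\le e^\rho$, its polar decomposition gives
\begin{equation}
\|\He(Q-Q^{-1})\|\le\|Q-(Q^\dagger)^{-1}\|\le2\sinh\rho\,.
\label{eq:polar}
\end{equation}
Taking $Q=W_\alpha$ yields $\|\He D\|\le m-\delta$ on $\cT_r$. Since also $\|D\|\le4e^{r+M}$, we get $\He(1+tD/m_f)\ge\delta/m-{\cal O}(\epsilon)$. The principal logarithm in Eq.~(\ref{eq:family}) is thus holomorphic. The propagator $(t/m_f)(1+tD/m_f)^{-1}$ has norm at most $1/\delta+{\cal O}(\epsilon)$, a bound of Vafa--Witten type~\cite{VW}.

A link enters two blocks of $D$, so flavor $f$ contributes to $J$ the traceless part of a matrix of norm at most $|\nu_f|\,e^r\cosh M\,(1/\delta+{\cal O}(\epsilon))$. Each of the six plaquettes containing the link contributes the traceless part of $\frac12tNb\,(Q-Q^{-1})$, with $\|Q^{\pm1}\|\le e^{4r}$. Removing the trace at most doubles a norm. Using Eq.~(\ref{eq:polar}) again,
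\begin{equation}
\frac1N\|\He J\|\le12\,b\sinh4r+\frac{2N_f}{N_0}\,\frac{e^r\cosh M}\delta+{\cal O}(\epsilon)\,.
\end{equation}
By Eq.~(\ref{eq:hyp}) we can fix $\epsilon$, independently of $N$, $L$ and $\beta$, so that Eq.~(\ref{eq:drift}) holds.

It follows that $Z\ne0$ in the whole range (\ref{eq:range}). On $\cT_r$ we have $|\partial_tS|\le CN^2V$. Taking $h=\partial_tS$ in Eq.~(\ref{eq:key}) and integrating from $t=0$, where $Z=1$, we find that $P^*$ is holomorphic in all the parameters and
\begin{equation}
|P^*|\le CN^2\,.
\label{eq:apriori}
\end{equation}

\section{The $1/N$ expansion}
\label{sec:N}

Let $t=\psi(\zeta)$ map the unit disc conformally onto $\cD$, with $\psi(0)=0$. Define $\zeta_0$ and $\gamma$ by $\psi(\zeta_0)=1$ and $|\zeta_0|=e^{-2\gamma}$. By Eq.~(\ref{eq:apriori}),
\begin{equation}
P^*=N^2\sum_{j\ge1}\alpha_j\,\zeta^j\,,\qquad|\alpha_j|\le C\,.
\label{eq:series}
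\end{equation}
This series converges at the physical point even when the quarks are too light for the hopping expansion.

Each $\alpha_j$ is a fixed combination of Taylor coefficients in $t$ of order at most $j$. These are sums of Haar cumulants of traces along plaquettes and closed quark paths, with one power of $t$ for each plaquette and each quark step. A cumulant vanishes unless its paths form a cluster connected through shared links. If $j<\beta$ the cluster leaves some time slab empty, and it is the same as a cluster of the lattice with infinite time. Thus $\alpha_j$ is independent of $\beta$ and $\mu_f$ once $\beta>j$. In particular $P$ exists, and only $j\ge\beta$ contributes to $P^*-P$. The limit $L\to\infty$ exists for the same reason.

To expand in $x=1/N$ we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel~\cite{poly}. For $N>j$ each link occurs fewer than $N$ times, so the $SU(N)$ and $U(N)$ integrals agree. They vanish unless $U$ and $\bar U$ occur equally often. Otherwise they are given by Weingarten's formula~\cite{Wg},
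\begin{equation}
\int dU\prod_{i=1}^pU_{a_ib_i}\bar U_{a_i'b_i'}
=x^p\sum_{\sigma,\tau\in S_p}\Theta^{-1}(\sigma^{-1}\tau)
\prod_i\delta_{a_ia'_{\sigma(i)}}\delta_{b_ib'_{\tau(i)}}\,.
\label{eq:Wg}
\end{equation}
Here $\Theta=\sum_\sigma x^{p-{\rm cycles}(\sigma)}\sigma=\prod_{i=1}^p(1+x{\cal J}_i)$ belongs to the group algebra of $S_p$, and $\Theta^{-1}(\pi)$ is the coefficient of $\pi$ in its inverse. The Jucys--Murphy elements ${\cal J}_i$ are simultaneously diagonalizable, with integer eigenvalues of modulus less than $p$.

In $\alpha_j$ we have $p\le j$ on each link, and the sum of $p$ over the links is at most $2j$. Hence $\alpha_j=R_j(1/N)$ for $N>j$, with
\begin{equation}
R_j(x)=\frac{Q_j(x)}{\Pi_j(x)}\,,\qquad\Pi_j(x)=\prod_{i=1}^j(1-i^2x^2)^{2j}\,,
\end{equation}
and $Q_j$ a polynomial. There is no pole at $x=0$ because $\alpha_j$ is bounded in $N$. As $x\to\infty$, Eq.~(\ref{eq:Wg}) gives $R_j={\cal O}(x^{2j+2})$. Both $Q_j$ and $\Pi_j$ therefore have degree at most $d=8j^2$.

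Put $N_1=\max(N_0,4d^2)$. On $I=[0,1/N_1]$ we have $\frac12\le\Pi_j\le1$. Markov's inequality states that $\max_I|Q'|\le2d^2N_1\max_I|Q|$ for polynomials of degree at most $d$. Every point of $I$ lies within $N_1^{-2}$ of some $1/N$ with $N\ge N_1$, where $|Q_j|\le C$. Hence $\max_I|Q_j|\le C+\frac12\max_I|Q_j|$, that is, $\max_I|Q_j|\le2C$.

Repeated use of Markov's inequality on $Q_j$ and $\Pi_j$ now gives $\max_I|R_j^{(k)}|\le Cj^{8k}$ for $k\le3$. By Taylor's theorem, for $N\ge N_1$,
\begin{equation}
\Big|\alpha_j-R_j(0)-\frac{R_j'(0)}N-\frac{R_j''(0)}{2N^2}\Big|\le\frac{Cj^{24}}{N^3}\,.
\label{eq:rem}
\end{equation}
For $N_0\le N<N_1\le Cj^4$, each term on the left obeys this bound separately. So Eq.~(\ref{eq:rem}) holds for all $N\ge N_0$. Since the bounds grow only as powers of $j$, the expansion can be inserted term by term in Eq.~(\ref{eq:series}).

\section{Winding surfaces and the selection rule}

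It is convenient to turn Haar integrals into Wick contractions. Replace each link by a product of $q$ independent complex Gaussian matrices with entries of variance $1/N$, and its inverse by the adjoint of the product. The case $q=1$ is Weingarten's surface model~\cite{Wmodel}. Wick's theorem assigns a permutation to each of the $q$ factors. Summing over the intermediate ones gives Eq.~(\ref{eq:Wg}) with $\Theta^{q-1}$ in place of $\Theta^{-1}$.

Now $\Theta=1+{\cal O}(x)$. Every coefficient of the formal series for $\log Z$ in $t$ and $x$ is therefore a polynomial in $q$, and its value at $q=0$ is the Haar value. A polynomial identity among these coefficients that holds for all $q\ge1$ thus holds in QCD.

For $q\ge1$ the plaquettes and quark loops are polygons, with each link divided into $q$ sides, and a Wick contraction glues the sides in pairs. We remove a small disc from each quark polygon to make a boundary. Then $\log Z$ is a sum over connected oriented surfaces mapped to the lattice, with no restriction on overlaps. A surface of Euler characteristic $\chi$ has weight $N^\chi/|{\rm Aut}|$, where Aut is its group of automorphisms. This is multiplied by $tb/2$ for each plaquette, by $-\nu_f$ for each boundary, and by $-t/m_f$ times the scalar hopping amplitude of $D$ for each quark step.

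The temporal winding numbers of the closed curves on a surface form a group $k\mathbb Z$. If $k=0$ the surface lifts to the lattice with infinite time, uniquely up to translation by multiples of $\beta$. Conversely, every surface on that lattice projects to one with $k=0$. These surfaces add up to $VP$. They include all spheres ($\chi=2$) and all discs ($\chi=1$), which are simply connected. This is the mechanism of volume reduction~\cite{EK}, and it shows that $R_j(0)$ and $R_j'(0)$ do not depend on $\beta$. Eqs.~(\ref{eq:series}) and (\ref{eq:rem}) then give, at $t=1$,
\begin{equation}
P^*-P=\frac12\sum_{j\ge\beta}\Big[R_j''(0)\big|_\beta-R_j''(0)\big|_{\beta=\infty}\Big]\zeta_0^j
+{\cal O}\Big(\frac{e^{-\gamma\beta}}N\Big)\,.
\label{eq:diff}
\end{equation}

In particular $|P^*-P|\le Ce^{-\gamma\beta}$ for all $\nu_f$, $m_f$ and $\mu_f$ in the range (\ref{eq:range}). Cauchy's estimate extends this bound, and the bound on the remainder, to derivatives in the masses and in $\nu_0$. This proves (i).

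A shift of $\mu_f$ by $2\pi i/\beta$ conjugates $D(\mu_f)$ by a phase, so $P^*$ is holomorphic in the fugacities $\xi_f=e^{\beta\mu_f}$ for $e^{-\beta M}\le|\xi_f|\le e^{\beta M}$. Multiplying the temporal links of one slab by $e^{2\pi i/N}$ shows that it is invariant when all the $\xi_f$ are multiplied by this phase~\cite{RW}. Give the sea flavors a common fugacity $\xi$. The coefficient of $\xi_0^n\xi^k$ in $P^*-P$ then vanishes unless $N$ divides $n+k$. By Cauchy's estimate it is bounded by $Ce^{-(|n|+|k|)\beta M}$.

Setting $\nu_0=0$ gives Eq.~(\ref{eq:B1}). For Eq.~(\ref{eq:B2}), apply $-\partial_{\nu_0}\partial_{m_0}$ at $\nu_0=0$ and sum the geometric series over $k\equiv-n$ mod $N$, in which the least value of $|k|$ is $d_n$. This proves (ii).

The sum in Eq.~(\ref{eq:diff}) comes from tori and cylinders with $k\ge1$. On a lattice of temporal extent $n$, let $z_G(n)$ be the total weight of the tori with winding group $\mathbb Z$. For equal masses, let $z_M(n)$ be that of the cylinders whose boundaries wind $+1$ and $-1$ times, with the factor $\nu_f\nu_{f'}e^{n(\mu_f-\mu_{f'})}$ removed. The antiperiodic signs of the two boundaries cancel.

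A surface with labeled polygons and winding group $k\mathbb Z$ has exactly $k$ lifts to the lattice of extent $k\beta$. These have winding group $\mathbb Z$, and all such surfaces arise in this way. Order by order in $t$, we thus have
\begin{equation}
\lim_{N\to\infty}V(P^*-P)=\sum_{k\ge1}\frac1k\Big[z_G(k\beta)
+\sum_{f,f'}\nu_f\nu_{f'}\Big(\frac{\xi_f}{\xi_{f'}}\Big)^kz_M(k\beta)\Big]\,.
\label{eq:bose}
\end{equation}

This formula determines $z_M$ as the coefficient of $\nu_1\nu_0\,\xi_1/\xi_0$. It determines $z_G$ by M\"obius inversion with all $\nu_f=0$. Their Taylor coefficients are therefore polynomials in $q$, and Eq.~(\ref{eq:bose}) persists at $q=0$.

At $q=0$, the bounds of Section~\ref{sec:N} show that the coefficient of $\zeta^j$ in $z_G(n)$ vanishes for $j<n$ and is at most $CL^3j^{18}$. The same holds for $z_M(n)$, with an extra factor $e^{-2Mn}$ from Cauchy's estimate in $\xi_0$ and $\xi_1$. Both functions are thus holomorphic for $|\zeta|<1$. At $\zeta_0$ they obey
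\begin{equation}
|z_G(n)|\le CL^3e^{-\gamma n}\,,\qquad|z_M(n)|\le CL^3e^{-(2M+\gamma)n}\,.
\label{eq:zb}
\end{equation}
The double series in $j$ and $k$ converges absolutely, so Eq.~(\ref{eq:bose}) holds at the physical point, with the error given in Eq.~(\ref{eq:diff}).

\section{The hadron gas}

Eq.~(\ref{eq:bose}) describes an ideal Bose gas provided that $z_G$ and $z_M$ are sums of Boltzmann factors. For the free string the corresponding property of the torus amplitude is due to Polchinski~\cite{Pol}. We obtain it here by adapting the first passage decomposition of a random walk. Below, $z$ denotes either function, and $C_L$ is a constant that may depend on $L$.

Return to $q\ge1$. Give each point of a surface its time coordinate, and call the set at time $\tau+1/(2q)$ level $\tau$, for integer $\tau$. Levels avoid the vertices. They cross temporal plaquettes along segments, and they reach a boundary once for each temporal quark step. Each level is therefore a disjoint union of circles and arcs. Such a curve projects to a spatial lattice path, or string, $a$. Its length $|a|$ is the number of plaquettes crossed. We orient the curve as the boundary of the region just below it.

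Unroll a surface counted in $z(n)$ into an infinite tube or strip, with ends at times $\mp\infty$. Call a level curve {\it essential} if it separates the two ends. Every level contains an essential curve, and the essential curves are linearly ordered along the surface. Every other level curve cuts off a compact piece. After these pieces are removed, the region between two consecutive essential curves is connected and meets no level. The levels of the two curves therefore differ by at most one.

Let $\Gamma_\tau$ be the first essential curve at level $\tau$. All earlier essential curves have lower level, so $\Gamma_\tau$ is crossed upwards and precedes $\Gamma_{\tau+1}$. Cut the surface along all the $\Gamma_\tau$. Each resulting block is an annulus or a rectangle. It leaves a string $a$ upwards at level $\tau$, it reaches a string $a'$ from below at level $\tau+1$, and all essential curves in its interior have level at most $\tau$. These conditions refer to the block alone. Conversely, any cyclic sequence of $n$ such blocks with matching strings glues to a surface counted in $z(n)$, and its seams are the curves $\Gamma_\tau$.

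The cylinders have no automorphisms, since an automorphism fixes the ends of each arc $\Gamma_\tau$. For tori we mark one plaquette on each of the $n$ cuts. Automorphisms preserve the cuts and act freely on the markings. The factor $1/|{\rm Aut}|$ is thus accounted for by summing over marked surfaces with a factor $1/|a|$ for each cut.

Let ${\sf T}_{a'a}$ be the total weight of the blocks from $a$ to $a'$, closed strings being marked. We assign the plaquettes and quark steps on a cut, and its factor $1/|a'|$ if it is closed, to the block that ends there. The weights do not depend on $\tau$, because the $\eta_\alpha$ do not depend on time. As formal series in $t$,
\begin{equation}
z(n)=\Tr{\sf T}^n\,,\qquad{\sf T}_{a'a}={\cal O}(t^{|a'|})\,.
\end{equation}
To any given order only finitely many rows of ${\sf T}$ are nonzero, so
\begin{equation}
F(w)\equiv\exp\Big(-\sum_{n\ge1}\frac{z(2n)}n\,w^n\Big)=\det(1-w{\sf T}^2)=\sum_{j\ge0}F_j\,w^j\,.
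\label{eq:F}
\end{equation}

The coefficient $F_j$ is a sum of principal minors, each involving $j$ different strings. There are at most $L^36^{\ell+1}$ strings of length up to $\ell$, so the $i$-th shortest has length at least $\log_6(i/L^3)-1$. Hence $F_j$ vanishes at $t=0$ to an order of at least
\begin{equation}
\omega_j=\log_6j!-C_L\,j\,,
\end{equation}
for every $q\ge1$. Since $F_j$ is a polynomial in $z(2),\dots,z(2j)$, the same is true at $q=0$, to which we now return.

On the circle $|\zeta|=e^{-\gamma}$ the $z(n)$ are bounded uniformly in $n$. Taking $|w|=1/2$ in the definition of $F$ gives $|F_j|\le C_L2^j$ on that circle. Schwarz's lemma then gives, at the physical point,
\begin{equation}
|F_j|\le C_L\,2^je^{-\gamma\omega_j}\le C_L^{\,j+1}\,(j!)^{-\gamma/\log6}\,.
\end{equation}
Thus $F$ is an entire function of finite order. Let $1/s_a$ be its zeros, repeated according to multiplicity. Hadamard's factorization theorem yields
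\begin{equation}
z(2n)=\sum_as_a^{\,n}
\label{eq:had}
\end{equation}
for all sufficiently large $n$, with absolute convergence. The function $F$ has no zeros where the series in its exponent converges. By Eq.~(\ref{eq:zb}), therefore, $|s_a|\le e^{-2\gamma}$ for $z_G$ and $|s_a|\le e^{-4M-2\gamma}$ for $z_M$.

It remains to show that the $s_a$ are positive and that Eq.~(\ref{eq:had}) holds for all $n\ge2$. At $\mu_f=0$, with or without quarks, $Z$ is the trace of the power $\beta/2$ of a nonnegative, trace class, two-step transfer operator~\cite{TM}.\footnote{In temporal gauge the quark determinant is $2^{-NV}\det(1+\Omega\prod_\tau{\cal A}_\tau)$, where $\Omega$ is the Polyakov loop, ${\cal A}_\tau=\left(\begin{smallmatrix}-2h_\tau&1\\1&0\end{smallmatrix}\right)$ and $h_\tau=\eta_4(m+D_{\rm spatial})$. The matrices $h_\tau$ and ${\cal A}_\tau$ are Hermitian, and so is the second quantization of ${\cal A}_\tau$. Together with the gluonic kernel, which is nonnegative for $b\ge0$, it gives a self-adjoint one-step operator. The integral over $\Omega$ projects on gauge invariant states.} Hence
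\[
Ze^{-VP}=\sum_i\lambda_i^{\beta/2}\,,\qquad0\le\lambda_i\le1\,.
\]
By Eq.~(\ref{eq:bose}) this has a limit $\Xi(\beta)$ as $N\to\infty$, for every even $\beta\ge2$. The positive measures $\sum_i\lambda_i\delta_{\lambda_i}$ therefore converge weakly to a measure $\rho$ on $[0,1]$, with moments $\int\lambda^nd\rho=\Xi(2n+2)$.

Form one list of the numbers $s_a$, taking those of $z_G$ once and those of $z_M$ a total of $N_f^2$ times. For large $n$, Eqs.~(\ref{eq:bose}) and (\ref{eq:had}) give
\begin{equation}
\Xi(2n)=\prod_a(1-s_a^{\,n})^{-1}=\sum_\Lambda\Lambda^n\,,
\label{eq:fock}
\end{equation}
where $\Lambda$ runs over all monomials in the $s_a$. For a fixed large $n$ and large $w$ it follows that
\begin{equation}
\int\frac{\lambda^n\,d\rho(\lambda)}{w-\lambda}=\sum_\Lambda\frac{\Lambda^{n+1}}{w-\Lambda}\,.
\end{equation}
The left side is holomorphic outside $[0,1]$. The right side is meromorphic for $w\ne0$ and has a pole at every $\Lambda$, since equal values of $\Lambda$ have equal residues and cannot cancel. Every $\Lambda$, and in particular every $s_a$, must therefore lie in $(0,1]$. Moreover $\rho=\sum_\Lambda\Lambda\,\delta_\Lambda$ away from $\lambda=0$.

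An atom at zero affects only the zeroth moment, so Eq.~(\ref{eq:fock}) holds for all $n\ge2$. The same argument applies without quarks. Taking logarithms in both cases and using M\"obius inversion gives Eq.~(\ref{eq:had}) for all $n\ge2$, separately for $z_G$ and $z_M$. Write $s_a=e^{-2G_a}$ in the first case and $s_a=e^{-2E_a}$ in the second. Summing over $k$ in Eq.~(\ref{eq:bose}) now gives Eq.~(\ref{eq:C}). The weak convergence to $\rho$ identifies the limiting excitation energies as the finite sums of the $G_a$ and $E_a$. This proves (iii).

\section{Pions at infinite coupling}

At $b=0$ there are no tori, and the meson energies can be computed for every $m>0$. We use the graph zeta function, following the method of Matsuura and Ohta~\cite{MO}. Set $\mu_f=0$ and
\begin{equation}
m=\frac{1-7u^2}{2u}\,,\qquad0<u<\frac1{\sqrt7}\,.
\end{equation}
The operator $A=2iD$ is the adjacency matrix of the lattice, with unitary weights that are inverted when a link is reversed. Let ${\cal B}$ be the corresponding non-backtracking matrix on oriented links. For coordination number eight the Ihara--Bass identity~\cite{Bass,MO} reads
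\[
\det(1-v{\cal B})=(1-v^2)^{3NV}\det(1-vA+7v^2)\,.
\]
At $v=iu$ it gives
\begin{equation}
\log\det(D+m)=-NV\log\big[2u(1+u^2)^3\big]-\sum_{\ell\ge1}\frac{(iu)^\ell}\ell\Tr{\cal B}^\ell\,.
\label{eq:bass}
\end{equation}
We use this as a series in $1/m$. The resulting identities extend to all $m>0$ by the analyticity proved above.

The last sum contains only traces of nontrivial, cyclically reduced words in the links. As $N\to\infty$ the mean of such a trace is $o(N)$. The covariance of two of them tends to the number of cyclic rotations that take one word to the inverse of the other~\cite{MSS}. The first fact gives
\[
-\langle\bar qq\rangle=\frac{2Nu}{1+u^2}+{\cal O}(N^0)\,.
\]
All closed paths have even length, so the second fact shows that the $N_f^2$ term of $\log Z$ tends to
\begin{equation}
\frac{N_f^2}2\sum_\ell\frac{u^{2\ell}}\ell\Tr{\cal B}_0^\ell=-\frac{N_f^2}2\log\det(1-u^2{\cal B}_0)\,,
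\end{equation}
where ${\cal B}_0$ has scalar weights equal to one.

By the Ihara--Bass identity this is the logarithm of the partition function of $N_f^2$ free real scalars, up to a term proportional to $V$. The meson levels in Eq.~(\ref{eq:C}) thus form a single band,
\begin{equation}
2\cosh E(\vec p\,)=u^{-2}+7u^2-2\sum_{i=1}^3\cos p_i\,.
\end{equation}
This is the known strong coupling pion~\cite{KMP}. Its contribution does not vanish, so the order $N^0$ in Eq.~(\ref{eq:A}) is sharp.

As $m\to0$ one finds $m_\pi^2\simeq12m/\sqrt7$ and $-\langle\bar qq\rangle\to N\sqrt7/4$. The Gell-Mann--Oakes--Renner relation $f_\pi^2m_\pi^2=-2m\langle\bar qq\rangle$ then defines $f_\pi^2=7N/24$. Take the term of order $N^0$ in the thermal shift, let $L\to\infty$, and then let $m\to0$. Eq.~(\ref{eq:C}) gives
\begin{equation}
\langle\bar qq\rangle^*-\langle\bar qq\rangle\to\frac{12N_f}{\sqrt7}
\int\frac{d^3p}{(2\pi)^3}\,\frac1{2\sinh E\;(e^{E/T}-1)}\,.
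\end{equation}
At low temperature the integral behaves as $T^2/24$. In this order of limits,
\begin{equation}
\frac{\langle\bar qq\rangle^*}{\langle\bar qq\rangle}=1-\frac{N_fT^2}{12f_\pi^2}+\dots
\end{equation}
This is the Gasser--Leutwyler law~\cite{GL} for $N_f^2$ Goldstone bosons. It arises here from pairs of quark loops winding in opposite directions, and no pion field has been introduced.

\section{Conclusions}

In strongly coupled lattice QCD the suppression $e^{-NM/T}$ found in Ref.~\cite{MRS} holds for the part of the pressure and the condensate that carries baryon number. It survives any number of quark loops, the fluctuations of the gauge field and the thermodynamic limit. The remaining thermal correction is of order $N^0$, as ChPT requires. It is given by an ideal gas of glueballs and mesons, with an error of order $1/N$. This also establishes to all orders the cancellation of powers of $N$ observed in Ref.~\cite{LP}.

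The results have definite limits. The range $b<1/96$ does not reach the continuum limit or the deconfinement transition. Our $M$ is bounded by the pole mass of the quark in the action, so the estimates do not benefit from a dynamically generated constituent mass. The required $N_0$ grows as $1/m^2$ for light quarks, and the chiral limit must therefore follow the large $N$ limit. Finally, we have treated the pressure and its mass derivatives, but not the momentum dependent terms of the chiral Lagrangian.

\end{document}
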